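\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{case}{Case}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Two-way duplication distance of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{duplication} replaces a factor $X$ of a word by the square $XX$, and a \emph{reduction} does the opposite. The \emph{two-way distance} between two words is the least number of such steps leading from one to the other. Alon, Bruck, Farnoud, and Jain defined this distance and studied its one-way restriction. They proved that almost all binary words need a linear number of reductions to become square-free.

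How many steps are needed when both directions are allowed? We prove that over $k\geqslant 2$ letters, every word of length $n$ can be brought to a shortest possible form in at most $(2+o(1))n/\log_k n$ steps, and that almost every word needs that many. We also show that a path within a factor $O(\log n)$ of the optimum can be found in polynomial time. Finally, we construct, in deterministic polynomial time, binary words whose one-way distance is linear. This was left open by the same authors, whose construction gave $\Omega(n/\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{square} is a word of the form $XX$ with $X$ non-empty, like $\mathtt{murmur}$. Passing from $UXXV$ to $UXV$ is called a \emph{reduction}, and passing back is called a \emph{duplication}. For example, one reduction turns $\mathtt{banana}$ into $\mathtt{bana}$. We call both operations \emph{steps}, and we call $|X|$ the \emph{length} of the step. A square-free word obtained from $W$ by reductions alone is a \emph{reduct} of $W$.

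Grytczuk and Stankiewicz \cite{GS} showed that a word over three letters may have a great many reducts. They used words with two reducts to shorten words that contain no square at all: one first goes up by duplications, and then goes down by another route, as in
$$\mathtt{abcbabc}\rightarrow\mathtt{abcbabcbc}\rightarrow\mathtt{abcbc}\rightarrow\mathtt{abc}.$$
They deduced that there are only finitely many classes of \emph{related} ternary words, where two words are related if a sequence of steps joins them.

In this paper we use such detours to save time. Let $\dist(U,V)$ be the least number of steps joining $U$ and $V$. Let $e(W)$ be the least number of steps joining $W$ to one of its shortest relatives, and let $d(W)$ be the least number of reductions joining $W$ to one of its reducts. A binary word has just one reduct, which is also its shortest relative, so here $e(W)\leqslant d(W)$.

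The function $\dist$ is the \emph{duplication/deduplication distance} of Alon, Bruck, Farnoud, and Jain \cite{ABFJ}. They name its determination as the general problem, and treat the restricted case of $d(W)$ for binary words. They prove that $d(W)\leqslant 0.4n+15$ for all such words of length $n$, and that $d(W)\geqslant 0.045n$ for almost all of them. As far as we know, no sublinear upper bound on $e(W)$ was known. They also raise the problem of finding a specific family of words with linear $d(W)$. Their best example, the de Bruijn words, gives $\Omega(n/\log n)$.

Does it pay to make a word longer when the aim is to shorten it? We prove (Theorems \ref{Theorem Upper} and \ref{Theorem Lower}) that it almost always does. If $e_k(n)$ is the maximum of $e(W)$ over words of length $n$ on $k\geqslant2$ letters, then
\begin{equation}\label{Main}
e_k(n)=(2+o(1))\frac{n}{\log_k n},
\end{equation}
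and almost all words attain this value asymptotically. We next show (Theorem \ref{Theorem Approximation}) that $e(W)$ can be approximated within a factor $O(\log n)$ in polynomial time. Finally, we construct (Theorem \ref{Theorem Explicit}) binary words with linear $d(W)$, also in polynomial time. The proofs occupy Section 2, and Section 3 collects some remaining questions.

The method of going up and down has a long history. Related words are exactly those that are equal in the free idempotent semigroup, which Green and Rees \cite{GR} proved to be finite for every finite alphabet (see also \cite{Lothaire}). Our upper bound follows their argument, but handles whole phrases of a Lempel--Ziv parsing \cite{LZ} where they handle letters. Bounding the number of steps by counting distinct factors is an idea from \cite{ABFJ}. By itself it gives only half of the value in (\ref{Main}). As for algorithms, computing the one-way distance between two given words is NP-hard \cite{LZZ}, already over five letters \cite{CP}.

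\section{The results}

The size $k$ of the alphabet is fixed, and implied constants may depend on it. Logarithms without a subscript are binary. Let $p_\ell(W)$ be the number of distinct factors of length $\ell$ in $W$.

Suppose that $W'$ arises from $W$ in one step. Then $W'=AB$, where $A$ is a prefix and $B$ is a suffix of $W$. Indeed, for the duplication $UXV\rightarrow UXXV$ we take $A=UX$ and $B=XV$, and for the reduction $UXXV\rightarrow UXV$ we take $A=UX$ and $B=V$. The point of $W'$ between $A$ and $B$ will be called the \emph{seam}.

\begin{proposition}\label{Proposition Factors}
A single step changes $p_\ell$ by at most $\ell$. If the step has length at least $\ell$, then every factor of length at most $\ell$ of the shorter word occurs in the longer one.
\end{proposition}

\begin{proof}
A factor of $W'$ that does not occur in $W$ must cross the seam, so there are fewer than $\ell$ such factors of length $\ell$. The same holds with $W$ and $W'$ exchanged. If $|X|\geqslant\ell$, then a factor of $UXV$ of length at most $\ell$ lies in $UX$ or in $XV$.
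\end{proof}

\subsection{Going up in order to go down}

A \emph{parsing} of a word $Y$ is a factorization $Y=F_1F_2\cdots F_t$ into non-empty \emph{phrases}, where each $F_i$ is either a single letter or a factor of $F_1\cdots F_{i-1}$. Let $z(Y)$ be the least number of phrases in a parsing of $Y$. Our basic detour is the following.

\begin{lemma}\label{Lemma Detour}
If every letter of $Y$ occurs in $P$, then $\dist(PYP,P)\leqslant 2z(Y)+1$.
\end{lemma}

\begin{proof}
Let $Y=F_1\cdots F_t$ be a parsing. We claim that $i$ duplications turn $P$ into a word of the form $PF_1\cdots F_iJ_i$. For $i=0$ we take $J_0$ empty. For $i\geqslant1$, the phrase $F_i$ occurs in $T=PF_1\cdots F_{i-1}$, say $T=T'F_iT''$. Duplicating $F_iT''$ in the word $TJ_{i-1}$ gives $TF_iT''J_{i-1}$, so we may put $J_i=T''J_{i-1}$.

Thus $t$ duplications lead from $P$ to $PYJ_t$. Now consider the route
$$PY\cdot P\ \longrightarrow\ PY\cdot PYJ_t\ \longrightarrow\ PYJ_t\ \longrightarrow\ P.$$
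Its three parts consist of $t$ duplications, one reduction, and $t$ reductions.
\end{proof}

\begin{lemma}\label{Lemma Short}
There is a constant $C_k$ with the following property. Every word $W$ over $k$ letters has a relative of length at most $C_k$, and contains non-overlapping factors $Y_1,\dots,Y_r$, with $r\leqslant C_k$, such that
$$e(W)\leqslant 2\big(z(Y_1)+\dots+z(Y_r)\big)+C_k.$$
\end{lemma}

\begin{proof}
It is enough to reach some word of bounded length in the stated number of steps. There are finitely many such words, so the rest of the way can be absorbed into $C_k$.

We use induction on $k$, the case $k=0$ being trivial. Assume that all $k$ letters occur in $W$. Write $W=P'aW'$, where $a$ is a letter and $P'a$ is the shortest prefix containing all the letters. If some letter is missing from $W'$, we shorten $P'$ and $W'$ by induction, and we are done.

Otherwise $W=P'aYbS'$, where $b$ is a letter and $bS'$ is the shortest suffix containing all the letters. Shorten $P'$ and $S'$ by induction. Steps preserve the set of letters of a word, so we obtain $PYS$, where $P$ and $S$ have bounded length and each contains all the letters. By Lemma \ref{Lemma Detour}, at most $2|P|+1$ steps turn $S$ into $SPS$, and so $PYS$ into $P(YS)PS$. By the same lemma, at most
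$$2z(YS)+1\leqslant 2z(Y)+2|S|+1$$
further steps lead to $PS$. It remains to add $Y$ to the factors found in $P'$ and $S'$.
\end{proof}

\begin{theorem}\label{Theorem Upper}
For every $k\geqslant2$, all words $W$ of length $n$ over $k$ letters satisfy
$$e(W)\leqslant(2+o(1))\frac{n}{\log_k n}.$$
\end{theorem}

\begin{proof}
Let $\ell=\lfloor\log_k(n/\log^3n)\rfloor$. Cut a word $Y$ into blocks of length $\ell$ and a shorter remainder. A block equal to an earlier block may serve as one phrase. Spelling out the other blocks and the remainder letter by letter, we get
$$z(Y)\leqslant \frac{|Y|}{\ell}+\ell(k^\ell+1)=\frac{|Y|}{\ell}+O\left(\frac{n}{\log^2n}\right).$$
The factors in Lemma \ref{Lemma Short} have total length at most $n$, and their number is bounded. The assertion follows.
\end{proof}

\subsection{The constant $2$ is optimal}

The lower bound is harder. A step is specified by two positions, and the intermediate words may be exponentially long, so a direct count of paths is too crude. We shall show that only duplications of a certain kind carry substantial information, about $\log n$ bits each, and that they make up at most about half of the steps.

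We describe words by means of \emph{recipes}. A recipe is a finite acyclic system of nodes, each holding a word. There are three kinds of nodes:
\begin{itemize}
\item a \emph{source} holds a word of length at most $C_k$;
\item a \emph{simple node} has one parent, and holds a concatenation of two factors of the word of that parent;
\item a \emph{join} has two parents, and holds the concatenation of their words.
\end{itemize}
The factors may be empty. The recipe also has a list of \emph{output} nodes, and it \emph{produces} the concatenation of their words. Its \emph{width} is the greatest length of a word held by a node.

\begin{lemma}\label{Lemma Recipes}
Let $N,w\geqslant2$. Recipes with at most $N$ nodes, at most $c$ joins, exactly $q$ outputs, and width at most $w$ produce at most $w^{O(N)}N^{c+q}$ different words.
\end{lemma}

\begin{proof}
Link every node other than a source to its first parent. This gives a rooted forest, which we draw in the plane. There are at most $4^{N+1}$ plane forests with at most $N$ nodes. Given the forest, we specify the kind of each node, the word of each source, and the four endpoints of the two factors for each simple node. This can be done in $w^{O(N)}$ ways. Finally, there are at most $N^{c+q}$ ways to choose the second parents and the outputs.
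\end{proof}

\begin{theorem}\label{Theorem Lower}
Let $k\geqslant2$ and $0<\gamma<1$. At most $k^{(\gamma+o(1))n}$ words $W$ of length $n$ over $k$ letters satisfy
$$e(W)\leqslant 2\gamma\frac{n}{\log_k n}.$$
\end{theorem}

\begin{proof}
Let $n$ be large, and let $W$ be such a word. There is a path $W_0,W_1,\dots,W_s=W$ with $|W_0|\leqslant C_k$ and $s\leqslant2\gamma n/\log_kn$. All estimates below are uniform in $W$ and in the path.

First we choose a scale. Put $\lambda=\lceil\log n\rceil$ and $\omega=\lfloor\lambda^{1/4}\rfloor$, so that $\omega\geqslant4$ and $(2\omega+1)^2\leqslant\lambda$. By the pigeonhole principle, there is $h=\lambda^{2j}$, with $0\leqslant j<\omega$, such that at most $s/\omega$ steps have length in $(h,\lambda^2h]$. Put
$$g=\lambda h,\qquad \ell=\omega g,\qquad L=\omega\ell.$$
Call a step \emph{short} if its length is at most $h$, \emph{long} if its length is at least $L$, and \emph{medium} otherwise. Since $L\leqslant\lambda^2h$, there are at most $s/\omega$ medium steps. Notice also that
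$$n/\ell=o(n/\log n)\qquad\text{and}\qquad\log\ell=O(\omega\log\log n).$$

Call a long step $W_{t-1}\rightarrow W_t$ \emph{fertile} if $W_t$ has a factor $I$ of length at most $2\ell$ that does not occur in $W_{t-1}$. Let $f$ be the number of fertile steps. We claim that
\begin{equation}\label{Fertile}
f\leqslant s/2+o(n/\log n).
\end{equation}

By Proposition \ref{Proposition Factors}, a fertile step is a duplication, and it destroys no factor of length $L$. Every occurrence of $I$ in $W_t$ crosses the seam, and so lies among the $4\ell$ letters nearest to the seam. At least $L$ letters stand on each side of the seam. Hence there are $L-4\ell+1$ windows of length $L$ containing these $4\ell$ letters. The words in these windows contain $I$, so they do not occur in $W_{t-1}$. They are pairwise distinct, as the first occurrence of $I$ has a different position in each. Thus a fertile step increases $p_L$ by at least $L-4\ell$. Any other step decreases $p_L$ by at most $L$, and therefore
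$$n\geqslant p_L(W)\geqslant f(L-4\ell)-(s-f)L.$$
This gives $(2-4/\omega)f\leqslant s+n/L$, which proves (\ref{Fertile}).

We now build a recipe for $W$ with at most $f+o(n/\log n)$ joins, by following the path backwards. On reaching $W_t$ we have a collection of \emph{active} nodes, whose parents are not yet chosen. Each of them holds a factor of $W_t$ of length at most $2\ell$. At the start we cut $W$ into $q=\lceil n/\ell\rceil$ pieces of length at most $\ell$. These are the outputs, and all are active.

Consider the passage from $W_t=AB$ back to $W_{t-1}$. An active word that occurs in $W_{t-1}$ stays active. We call the other active words \emph{new}. For each new word $I$, fix an occurrence in $W_t$. It crosses the seam, so $I=A_IB_I$, where $A_I$ is a suffix of $A$ and $B_I$ is a prefix of $B$. If there are no new words, we do nothing. Otherwise the new words cease to be active, and receive parents as follows.

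\begin{case}
The step is not short.
\end{case}

Then it is medium or fertile. Let $A'$ be the longest of the words $A_I$, and let $B'$ be the longest of the words $B_I$. Both occur in $W_{t-1}$. We create two active nodes holding $A'$ and $B'$, and a join holding $A'B'$. Every new word is a factor of $A'B'$, so it becomes a simple node with this join as its parent.

\begin{case}
The step is short.
\end{case}

We sort the new words into groups according to the pair $(\lfloor|A_I|/g\rfloor,\lfloor|B_I|/g\rfloor)$. There are at most $(2\omega+1)^2$ groups. Fix one of them, and let $A'$ and $B'$ be its longest left and right parts. In $W_{t-1}$, the end of the prefix $A$ is at distance at most $h$ from the beginning of the suffix $B$. Hence some factor $H$ of $W_{t-1}$, of length at most $|A'|+|B'|+h$, contains both $A'$ and $B'$. For any member $I$ of the group we have
\begin{equation}\label{Growth}
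|H|\leqslant
\begin{cases}
|I|+h&\text{if $I$ is the only member,}\\
|I|+2g+h&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $|H|\leqslant3\ell$. We create a node holding $H$, and all members of the group become simple nodes with this parent. If $|H|\leqslant2\ell$, then $H$ becomes active. If not, we \emph{cut} $H$: it becomes the join of two fresh active nodes, holding words of lengths $\ell$ and $|H|-\ell$.

\medskip

When we reach $W_0$, the remaining active nodes become sources. The resulting recipe produces $W$. Its width is at most $4\ell$, and it has at most
$$q+3(2\omega+1)^2s=O(\omega^2n/\log n)$$
nodes, which is less than $n$.

To count the cuts, give an active word $I$ the weight $2g+\max(0,|I|-\ell)$. The total weight starts at $2gq$. In Case 1 it does not grow if $A'$ and $B'$ come from different new words, and it grows by at most $2g$ if they come from the same one. In Case 2, by (\ref{Growth}), replacing a group by its word $H$ adds at most $h$, because a second member of the group releases a weight of at least $2g$. So all the groups together add at most $(2\omega+1)^2h\leqslant g$. On the other hand, each cut lowers the total weight by $\ell-2g\geqslant\ell/2$. The number of cuts is thus at most
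$$\frac{2gq+2gs}{\ell/2}=\frac{4(q+s)}{\omega}.$$

Every join comes from a fertile step, a medium step, or a cut. By (\ref{Fertile}), the number $c$ of joins satisfies
$$c+q\leqslant f+\frac{s}{\omega}+\frac{4(q+s)}{\omega}+q\leqslant(\gamma+o(1))\frac{n}{\log_kn}.$$
Now apply Lemma \ref{Lemma Recipes} for each of the $\omega$ possible values of $h$. The factor $w^{O(N)}$ has logarithm $O(\omega^3n\log\log n/\log n)=o(n)$, and the factor $N^{c+q}$ is at most $n^{c+q}\leqslant k^{(\gamma+o(1))n}$. This proves the theorem.
\end{proof}

Letting $\gamma$ tend to $1$ and using Theorem \ref{Theorem Upper}, we obtain (\ref{Main}). More precisely, for every $\varepsilon>0$, all but an exponentially small fraction of the words of length $n$ have $e(W)$ between $(2-\varepsilon)n/\log_kn$ and $(2+\varepsilon)n/\log_kn$.

\subsection{Finding a short path}

The route from Lemma \ref{Lemma Short} is close to optimal for every individual word. To see this we use the quantity
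$$\delta(W)=\max_{\ell\geqslant1}\frac{p_\ell(W)}{\ell}.$$
Its relation to parsings is known from data compression (see \cite{KNP,RRRS}). We include a proof for the variant needed here.

\begin{lemma}\label{Lemma Parsing}
Let $W$ be a word of length $n\geqslant2$. For any factor $Y$ of $W$, one can find in polynomial time a parsing of $Y$ with $O(\delta(W)\log n)$ phrases.
\end{lemma}

\begin{proof}
For each power of two $m$, cut $Y$ into consecutive blocks of length $m$, the last one possibly shorter. Start with a single block covering $Y$, at the least possible level $m$. Whenever a current block of level $m\geqslant2$ is not a factor of the text preceding it, split it into its blocks of level $m/2$. This ends with a parsing, and each split adds at most one phrase.

Consider a split block of level $m$, other than the first two and the last two blocks of that level. Suppose that it occupies the positions $i+1,\dots,i+m$. The first occurrence of its content in $Y$ ends at some position $j$ with $i<j\leqslant i+m$. The $m$ windows of length $2m$ ending at $j,\dots,j+m-1$ contain this occurrence, so each is the first occurrence of its own content. Any window is obtained in this way from at most two blocks. Hence the number of splits at level $m$ is at most
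$$2p_{2m}(Y)/m+4\leqslant4\delta(W)+4.$$
There are $O(\log n)$ levels, and $\delta(W)\geqslant1$, so the lemma follows.
\end{proof}

\begin{theorem}\label{Theorem Approximation}
For every fixed $k$ there is a polynomial-time algorithm that, given a word $W$ of length $n\geqslant2$ over $k$ letters, finds a path of $O(e(W)\log n)$ steps from $W$ to one of its shortest relatives.
\end{theorem}

\begin{proof}
For words of length at most $C_k$ we read an optimal path from a fixed table. For longer words we have $e(W)\geqslant1$, and Proposition \ref{Proposition Factors} gives
$$\delta(W)\leqslant e(W)+C_k=O(e(W)).$$
Follow the proof of Lemma \ref{Lemma Short}, using the parsings from Lemma \ref{Lemma Parsing}. This takes $O(\delta(W)\log n)$ steps. In Lemma \ref{Lemma Detour} we have $|J_t|\leqslant t|PY|$, so all intermediate words have polynomial length.
\end{proof}

\subsection{Explicit words far from their reducts}

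We now turn to the one-way distance of binary words. Counting factors cannot give a linear bound here. Indeed, the bound from Proposition \ref{Proposition Factors} applies equally to $e(W)$, which is $O(n/\log n)$. We shall instead use the fact that the lengths of successive reductions add up to at most $n$.

Let $\varepsilon>0$ be a small rational constant. A binary word $B$ of length $m$ \emph{grows from} a word $V$ if $B$ is a factor of a word obtained from $V$ by at most $\varepsilon m$ duplications of total length at most $8m$. In that case $B$ also grows from every word containing $V$. A pair of words of length $m$ is \emph{bad} if both grow from a common binary word of length at most $3m/2$.

\begin{lemma}\label{Lemma Bad Pairs}
If $\varepsilon$ is small enough, then for all large $m$ there are at most $2^{7m/4+1}$ bad pairs.
\end{lemma}

\begin{proof}
We reorder reductions as in \cite{ABFJ}. Fix $V$ with $|V|\leqslant3m/2$, and let $U$ be obtained from $V$ by $r\leqslant\varepsilon m$ duplications of total length at most $8m$. Then $|U|\leqslant10m$. Describe $r$ reductions leading from $U$ to $V$ by their lengths $h_t$ and the starting positions $i_t$ of their squares. Choose them so that $(i_1,\dots,i_r)$ is lexicographically least. Then $i_{t+1}+2h_{t+1}>i_t$ for all $t<r$. For otherwise the square of step $t+1$ lies entirely to the left of position $i_t$, and the two steps can be exchanged.

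It follows that both sequences
$$h_1+\dots+h_t\qquad\text{and}\qquad i_t+2(h_1+\dots+h_t)$$
are strictly increasing and bounded by $26m$. Together with $V$ they determine $U$. So the number of words of length $m$ growing from $V$ is at most
$$10m\sum_{r\leqslant\varepsilon m}\binom{26m}{r}^2,$$
which is at most $2^{m/8}$ for small $\varepsilon$ and large $m$. There are at most $2^{3m/2+1}$ choices of $V$, and the bound follows.
\end{proof}

We will build a word in which no two blocks of logarithmic length form a bad pair. A similar requirement, for the edit distance, appears in the long-distance synchronization strings of Haeupler and Shahrasbi \cite{HS}.

\begin{theorem}\label{Theorem Explicit}
There is a constant $c>0$ and a deterministic algorithm that, for every large $n$, outputs in time polynomial in $n$ a binary word $W$ of length $n$ with $d(W)\geqslant cn$.
\end{theorem}

\begin{proof}
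Fix $\varepsilon$ as in Lemma \ref{Lemma Bad Pairs}, and consider the sixteen \emph{scales}
$$m_j=2^j\lceil20\log n\rceil,\qquad j=0,1,\dots,15.$$
At scale $m$, cut $W$ into $\lfloor n/m\rfloor$ consecutive \emph{blocks} of length $m$, ignoring the remainder. For a uniformly random $W$, the expected number of bad pairs of blocks, over all scales, is at most
$$16n^2\cdot2^{1-m_0/4}<1.$$
The bad pairs of words of length $m$ can be listed in time $2^{O(m)}$, which is polynomial in $n$. So this expectation, conditioned on any prefix of $W$, is computable in polynomial time. We choose the letters one by one so that it never increases (this is the method of conditional expectations, see \cite{AS}). The resulting word $W$ has no bad pair of blocks at any scale.

Suppose that $d\leqslant\varepsilon n/8$ reductions turn $W$ into its reduct, which has length at most $3$. Let $r_j$ be the number of these reductions that are longer than $m_j$. The scales below the length of a given reduction add up to at most twice that length, so $\sum_jm_jr_j\leqslant2n$. We may therefore fix a scale $m$ such that at most $n/(8m)$ reductions are longer than $m$.

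We follow the reductions in order, keeping some blocks of this scale \emph{alive}. An alive block has a \emph{witness}, which is a factor of the current word of length at most $m$. It also has a list of at most $\varepsilon m$ duplications, of total length at most $8m$, that turn the witness into a word containing the block. At first every block is alive and is its own witness.

Consider a reduction $UXXV\rightarrow UXV$. Witnesses that occur in $UXV$ are kept. Any other witness crosses the middle of the square, and we say that its block is \emph{hit}. At most two blocks are hit. Indeed, among three witnesses crossing the same point, some two start within distance $m/2$ of each other. Their union has length at most $3m/2$, so their blocks would form a bad pair.

If $|X|>m$, the hit blocks die. Suppose that $|X|\leqslant m$, and consider a hit witness with $\alpha$ letters to the left and $\beta$ letters to the right of the middle. Take the shortest suffix $U'$ of $U$ and the shortest prefix $V'$ of $V$ such that $U'XXV'$ covers this witness. Then
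$$|U'XV'|=\max(\alpha,|X|)+\max(\beta,|X|)-|X|\leqslant m.$$
We take $U'XV'$ as the new witness, and put the duplication of $X$ at the front of the list. If the list now has more than $\varepsilon m$ entries, or total length more than $8m$, the block dies.

Adding up the three causes of death, we see that at most
$$2\cdot\frac{n}{8m}+\frac{2d}{\varepsilon m}+\frac{2n}{8m}\leqslant\frac{3n}{4m}$$
blocks die. Hence at least two survive. Both grow from the reduct of $W$, so they form a bad pair. This contradiction proves the theorem with $c=\varepsilon/8$.
\end{proof}

By Theorem \ref{Theorem Upper}, these words are also explicit examples with $d(W)/e(W)=\Omega(\log n)$.

\section{Discussion}

We close with a few questions that our arguments leave open. Let $D_k(n)$ be the greatest distance between two related words of length at most $n$ over $k$ letters. Any two shortest relatives of a word lie at bounded distance from each other. Hence (\ref{Main}) determines the order of magnitude of $D_k(n)$:
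$$(2-o(1))\frac{n}{\log_kn}\leqslant D_k(n)\leqslant(4+o(1))\frac{n}{\log_kn}.$$
The upper bound dismantles one word completely before building the other. Our proof does not exclude the possibility that a single step serves both purposes.

\begin{problem}
Is it true that $D_k(n)=(4+o(1))n/\log_kn$?
\end{problem}

Theorem \ref{Theorem Approximation} concerns paths from a word to its shortest relatives. It does not cover arbitrary pairs of words.

\begin{problem}
Can $\dist(U,V)$ be approximated in polynomial time within a polylogarithmic factor, for all related binary words $U$ and $V$?
\end{problem}

Finally, the words in Theorem \ref{Theorem Explicit} are explicit in the algorithmic sense, and the exponent in the running time is very large. An example given by a simple formula would be welcome. The following candidate seems natural.

\begin{conjecture}
For an odd prime $p$, let $Q_p$ be the binary word of length $p-1$ whose $i$th letter tells whether $i$ is a quadratic residue modulo $p$. Then $d(Q_p)=\Omega(p)$.
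\end{conjecture}

\end{document}
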